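\documentclass[preprint,aps,nofootinbib,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Maximal $\nu$-$\bar{\nu}$ Oscillations from a Flavor-Antisymmetric Lepton Number Violating Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lepton number violation at an interaction vertex removes the factor $(m_\nu/E_\nu)^2$ from neutrino-antineutrino ($\nu$-$\bar\nu$) oscillations. A dimension-7 operator with right-handed currents is known to give probabilities of ${\cal O}(10^{-6})$, and models of anomalous pion and muon decays reach ${\cal O}(10^{-3})$. We show that the probabilities can be of order one with no new light particle. With a flavor-antisymmetric scalar operator, the total conversion probability can be $0.31$ for neutrinos from $B^+\to\mu^+\nu$, $0.55$ for $B_c^+\to\mu^+\nu$ and $0.95$ for $B_c^+\to e^+\nu$. For the pion and kaon decays that feed accelerator beams, angular momentum conservation and the measured muon polarizations limit the antineutrino fraction to $4.6\times10^{-4}$ and $5\times10^{-3}$, and we show that both limits can be attained. A conserved charge prevents the operator from inducing neutrinoless double beta ($0\nu\beta\beta$) decay, so that even $P(\nu_e\to\bar\nu_e)$ reaches $2\times10^{-3}$ for kaons and $0.2$ for heavy mesons. Each case is realized in a renormalizable model which reproduces the measured neutrino masses and mixings.
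\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Flavor oscillations show that neutrinos are massive, but leave open whether lepton number is conserved. A direct sign of lepton number violation (LNV) would be a neutrino that is produced together with a positive lepton and later creates a second positive lepton. If Majorana masses are the only source of LNV, such a $\nu\to\bar\nu$ oscillation carries a factor $(m_\nu/E_\nu)^2$ and is far too rare to be seen~\cite{SV,LW,Langacker}.

Geng and Huang~\cite{GH} pointed out that this factor is absent when the LNV occurs at the production or detection vertex. With a dimension-7 operator built from right-handed currents, they obtained $P(\nu_l\to\bar\nu_{l'})/P(\nu_l\to\nu_{l'})={\cal O}(10^{-6})$. The exception was $\nu_e\to\bar\nu_e$, whose Wilson coefficient was restricted by $0\nu\beta\beta$ decay to be below $1.9\times10^{-4}$. Interactions of this type have since been constrained by oscillation data~\cite{BD}, meson decays~\cite{LMS} and loop effects~\cite{Graf}.

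Larger rates have been found in studies of anomalous decays. Bergmann, Klapdor-Kleingrothaus and P\"as~\cite{BKP} derived LNV four-fermion interactions from the mixing of charged scalars and noted their chiral enhancement in pion decay. Babu and Pakvasa~\cite{BP} constructed models with LNV muon decay at the $10^{-3}$ level. The work closest to ours is that of Ansarifard and Farzan~\cite{AF}, who built a charged-scalar model for $\pi^+\to\mu^+\bar\nu_\tau$ as a source of $\tau$ events at the LHC forward detectors. Lepton universality confines this decay to the $10^{-3}$ level as well. We know of no viable model with only heavy new particles that goes higher.

In this paper we ask how large the oscillations can be. We use the operator
\begin{equation}\label{OA}
{\cal O}_A=\frac{C_{\alpha\beta}}{2\Lambda^3}\,
\big(L_\alpha^T{\cal C}\,i\sigma^2L_\beta\big)\big(\bar Q_qH\,U_R\big)+{\rm H.c.},
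\qquad C_{\alpha\beta}=-C_{\beta\alpha},
\end{equation}
which is ${\cal O}_{4b}$ in the lists of Refs.~\cite{BL,dGJ}. Here $L_\alpha$ and $H$ are the lepton and Higgs doublets, ${\cal C}$ is the charge conjugation matrix, and $U=u$ or $c$. The doublet $Q_q$ has the mass eigenstate $q_L=d_L$, $s_L$ or $b_L$ as its lower component. One pair $(U,q)$ is present at a time.

The operator and its enhancement in pion decay are not new~\cite{BKP,AF}. Our results are the following. First, the conversion probability can be of order one for heavy mesons, about three orders of magnitude above the earlier models. Second, for kaons it can be ten times larger than any theory allows in $\pi\to\mu\nu$, and the $\nu_e\to\bar\nu_e$ channel is no longer an exception. Third, the model-independent upper limits for $\pi\to\mu\nu$ and $K\to\mu\nu$ are attained. All three results hold in a renormalizable model with a realistic neutrino mass matrix.

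We introduce the flavor structure of ${\cal O}_A$ in Sec.~\ref{s2} and study its effect on neutrino masses and $0\nu\beta\beta$ decay. The probabilities, their upper limits and the $CP$ asymmetries are derived in Sec.~\ref{s3}. Section~\ref{s4} presents the model and its constraints, and Sec.~\ref{s5} concludes.

\section{The Antisymmetric Operator, Neutrino Masses, and Neutrinoless Double Beta Decay}\label{s2}

When $H^0$ takes the value $v/\sqrt2$, with $v=246$~GeV, the charged-current Lagrangian including the Standard Model (SM) term becomes
\begin{equation}\label{Leff}
{\cal L}=-2\sqrt2G_FV_{Uq}^*(\bar q_L\gamma^\mu U_L)(\bar\nu_{Ll}\gamma_\mu l_L)
+G_{\alpha l}\,(\bar q_LU_R)(\nu_{L\alpha}^T{\cal C}\,l_L)+{\rm H.c.},
\end{equation}
where $G_{\alpha l}=C_{\alpha l}v/(\sqrt2\Lambda^3)$. We choose
\begin{equation}\label{flavor}
G_{\tau\mu}=G,\qquad G_{\tau e}=\eta\,G,\qquad G_{e\mu}=0,
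\end{equation}
with real $\eta$. The largest value we shall need is $G\simeq1.4\times10^{-8}~{\rm GeV}^{-2}$, which corresponds to $\Lambda\simeq2.3$~TeV for $C_{\tau\mu}=1$.

A flavor-symmetric scalar operator of this strength would be unacceptable. Closing its up-quark line gives $m_\nu\sim 3y_uv^2/(32\pi^2\Lambda)\sim1$~keV, where $y_f$ denotes a SM Yukawa coupling. Two selection rules protect ${\cal O}_A$.

The first follows from the symmetry $U(1)_X$ under which all leptons have charge $1$ and $U_R$ has charge $-2$. It leaves ${\cal O}_A$ invariant, forbids Majorana masses, and is broken in perturbation theory only by $m_U$. The second follows from rephasing the three lepton families separately, which shows that $(m_\nu)_{\alpha\beta}$ is proportional to $C_{\alpha\beta}$ at first order in the operator. Since the families differ only by their masses,
\begin{equation}
(m_\nu)_{\alpha\beta}=m_U\,C_{\alpha\beta}\,F(m_\alpha^2,m_\beta^2),
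\end{equation}
with the same function $F$ for each pair. The matrix $m_\nu$ is symmetric and $C$ is antisymmetric, so $F(x,x')=-F(x',x)$. Every term independent of the charged lepton masses therefore cancels, to all loop orders. This is the pattern familiar from Refs.~\cite{Zee,Wolf}. A two-loop dimensional estimate of what remains is
\begin{equation}\label{mest}
|(m_\nu)_{\mu\tau}|\sim\frac{3y_U|V_{Uq}|\,y_\tau^2}{(16\pi^2)^2}\,\frac{v^2}{2\Lambda},
\end{equation}
which is $10^{-3}$~eV for $(U,q)=(u,d)$ and $2\times10^{-2}$~eV for $(c,b)$. Neither value exceeds the observed scale. The full mass matrix is obtained in Sec.~\ref{s4}.

With the choice (\ref{flavor}), both ${\cal O}_A$ and the SM conserve
\begin{equation}\label{Lp}
L'=L_e+L_\mu-L_\tau .
\end{equation}
On the other hand, $0\nu\beta\beta$ decay, $\mu^-$-$e^+$ conversion and $K^+\to\pi^-l^+l'^+$ all change $L'$ by two units. Their amplitudes thus vanish to all orders in ${\cal O}_A$, and arise only through the small breaking of $L'$ that the neutrino mass matrix requires. For example, the long-range $0\nu\beta\beta$ diagram joins a $\nu_e$ at the SM vertex to a $\nu_\tau$ at the new one. By unitarity of the mixing matrix $U_{\alpha i}$, its propagator contains
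\begin{equation}
\sum_i\frac{U_{\tau i}U_{ei}^*}{p^2-m_i^2}\simeq\frac1{p^4}\sum_iU_{\tau i}U_{ei}^*m_i^2 .
\end{equation}
For $|p|\sim100$~MeV this is about $10^{-19}$ of the unsuppressed propagator or less. Hence $0\nu\beta\beta$ decay does not restrict $G$ or $\eta$.

\section{Neutrino-Antineutrino Oscillations via ${\cal O}_A$}\label{s3}

Let the source be the two-body decay of a pseudoscalar meson $M^+=(U\bar q)$ into $l^+=e^+$ or $\mu^+$ and a neutral lepton. The hadronic matrix elements are
\begin{equation}
\langle0|\bar q\gamma^\mu\gamma_5U|M^+(p)\rangle=if_Mp^\mu,\qquad
\langle0|\bar q\gamma_5U|M^+(p)\rangle=-\frac{if_Mm_M^2}{m_U+m_q}.
\end{equation}
We drop terms of order $m_\nu/E_\nu$ except in the propagation phases. Up to phases, the two terms in Eq.~(\ref{Leff}) then give
\begin{eqnarray}
{\cal M}(M^+\to l^+\nu_l)&=&\sqrt2G_FV_{Uq}^*f_Mm_l\;\bar u_\nu P_Rv_l,\nonumber\\
{\cal M}(M^+\to l^+\bar\nu_\tau)&=&\frac{G_{\tau l}f_Mm_M^2}{2(m_U+m_q)}\;\bar u_\nu P_Lv_l .
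\end{eqnarray}
The neutral lepton has negative helicity in the first line and positive helicity in the second. Each spinor product has squared modulus $m_M^2-m_l^2$, so the ratio of the two rates is
\begin{equation}\label{r}
r_l=\left|\frac{G_{\tau l}}{2\sqrt2G_FV_{Uq}}\;\frac{m_M^2}{m_l(m_U+m_q)}\right|^2,
\qquad r_e=\Big(\eta\,\frac{m_\mu}{m_e}\Big)^2r_\mu .
\end{equation}
The decay constant cancels, and $G/(m_U+m_q)$ does not depend on the QCD renormalization scale. The SM amplitude is suppressed by both $m_l$ and $V_{Uq}$, whereas the LNV amplitude is suppressed by neither. It is the combination of these two factors that allows $r_l\gtrsim1$ with $G\ll G_F$.

The two decays are isotropic and have the same kinematics. At every energy and angle, a fraction
\begin{equation}
w_l=\frac{r_l}{1+r_l}
\end{equation}
of the beam therefore starts as $\bar\nu_\tau$. These are ordinary antineutrinos, which oscillate as usual and scatter with the full SM cross section. Writing $P_0$ for the standard three-flavor probabilities, in vacuum or in matter, we obtain
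\begin{eqnarray}\label{P}
P(\nu_l\to\bar\nu_{l'})&=&w_l\,P_0(\bar\nu_\tau\to\bar\nu_{l'}),\nonumber\\
P(\nu_l\to\nu_{l'})&=&(1-w_l)\,P_0(\nu_l\to\nu_{l'}).
\end{eqnarray}
As in Ref.~\cite{GH}, the initial label $\nu_l$ is defined by the $l^+$ at the source. The total conversion probability is $\sum_{l'}P(\nu_l\to\bar\nu_{l'})=w_l$ at any baseline.

The operator may also act in the detector, on the negative-helicity part of the beam. That part is accompanied by a source lepton of the opposite helicity, so it does not interfere with the first line of Eq.~(\ref{P}) once the lepton spin is summed over. It can only add wrong-sign events, and we omit it.

Table~\ref{T1} evaluates Eq.~(\ref{r}) for four cases, each of which is realized in Sec.~\ref{s4}. The meson masses and CKM elements are taken from Ref.~\cite{PDG}, as are the quark masses, which we evolve to 110~GeV. The light quark masses there are smaller than at 2~GeV by a factor $\zeta\simeq1.75$.

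\begin{table}[ht]
\caption{Total $\nu\to\bar\nu$ probabilities $w_\mu$ and $w_e$. The quark masses and $G$ are given at 110~GeV, and $\lambda$ is the coupling of Sec.~\ref{s4} that produces $G$.}
\label{T1}
\begin{tabular}{c|c|c|c|c|c|c|c|c}
\hline
$M$&$(U,q)$&$m_U+m_q$&$|V_{Uq}|$&$\lambda$&$G$ (GeV$^{-2}$)&$\eta$&$w_\mu$&$w_e$\\
\hline
$\pi$&$(u,d)$&3.92 MeV&0.974&0.24&$1.41\times10^{-8}$&0&$4.3\times10^{-4}$&0\\
$K$&$(u,s)$&54.7 MeV&0.225&0.20&$1.175\times10^{-8}$&0.007&$4.4\times10^{-3}$&$9.3\times10^{-3}$\\
$B$&$(u,b)$&2.82 GeV&0.00373&0.015&$8.8\times10^{-10}$&0.02&0.31&0.88\\
$B_c$&$(c,b)$&3.44 GeV&0.0418&0.24&$1.41\times10^{-8}$&0.02&0.55&0.95\\
\hline
\end{tabular}
\end{table}

Although ${\cal O}_A$ has no flavor-diagonal entries, propagation fills the diagonal channels.\footnote{Off-diagonal LNV couplings were constrained through this effect in Ref.~\cite{BD}.} Let $\Delta_{ij}=\Delta m_{ij}^2L/(4E)$, $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. In vacuum, and for small $\Delta_{21}$,
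\begin{equation}
P(\nu_\mu\to\bar\nu_\mu)\simeq w_\mu\,c_{13}^4\sin^22\theta_{23}\sin^2\Delta_{31}.
\end{equation}
Its maximum is $0.95\,w_\mu$, which is $4\times10^{-4}$, $4\times10^{-3}$, $0.29$ and $0.52$ for the four rows. When all phases are averaged,
\begin{equation}
P(\nu_e\to\bar\nu_e)=w_e\sum_i|U_{ei}|^2|U_{\tau i}|^2\simeq0.2\,w_e,
\end{equation}
which is $2\times10^{-3}$ for kaons and about $0.2$ for $B$ and $B_c$. The unitarity cancellation that removes $0\nu\beta\beta$ decay at nuclear distances is undone by the oscillation phases at long ones.

The $CP$-conjugate probability is $P(\bar\nu_l\to\nu_{l'})=w_lP_0(\nu_\tau\to\nu_{l'})$. The standard vacuum asymmetry then gives
\begin{equation}
P(\nu_l\to\bar\nu_{l'})-P(\bar\nu_l\to\nu_{l'})
=\pm16\,w_l\,J\sin\Delta_{21}\sin\Delta_{31}\sin\Delta_{32},
\end{equation}
where $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$. The upper sign holds for $l'=\mu$ and the lower for $l'=e$, while the asymmetry vanishes for $l'=\tau$. No new phase enters.

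We now show that the first two values of $w_\mu$ are essentially the largest possible, using the helicity argument of Ref.~\cite{Fetscher}. Consider any theory of the two-body decay of $M^+$ into $\mu^+$ and a light neutral fermion whose helicity is conserved in flight. In the meson rest frame the orbital angular momentum has no component along the decay axis, so the two helicities are equal. If both are positive with probability $w_+$, the muon polarization is $P_\mu=2w_+-1$. An active antineutrino has positive helicity and the measured $P_\mu$ is negative. The antineutrino fraction of the beam thus obeys
\begin{equation}\label{ceil}
\sum_{l'}P(\nu_\mu\to\bar\nu_{l'})\le w_+=\frac{1-|P_\mu|}{2}.
\end{equation}

At the endpoint of the muon decay spectrum the angular distribution is proportional to $1+P_\mu(\xi\delta/\rho)\cos\vartheta$, where $\xi$, $\delta$ and $\rho$ now denote the Michel parameters. Positivity for a fully polarized muon requires $|\xi\delta/\rho|\le1$. The TWIST limit for muons from pion decay, $|P_\mu\xi\delta/\rho|>0.99909$~\cite{TWIST}, therefore implies $|P_\mu|>0.99909$.\footnote{The TWIST central value lies above unity, so the limit depends on the statistical treatment. If a stronger limit is adopted, it is attained by lowering $G$.} For kaon decay, $|P_\mu|>0.990$~\cite{Aoki,PDG}. Both limits are at 90\% C.L., and they give
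\begin{equation}\label{ceilnum}
\sum_{l'}P(\nu_\mu\to\bar\nu_{l'})<
\begin{cases}4.6\times10^{-4}&(\pi^+\to\mu^+\nu),\\ 5\times10^{-3}&(K^+\to\mu^+\nu).\end{cases}
\end{equation}
For ${\cal O}_A$, Eq.~(\ref{ceil}) is an equality, because every positive-helicity state is an active antineutrino. Raising $G$ in the first two rows of Table~\ref{T1} by 3\% and 6\% saturates Eq.~(\ref{ceilnum}). It remains to show that such values of $G$ occur in a consistent theory.

\section{A Model Realizing ${\cal O}_A$ with Radiative Neutrino Masses}\label{s4}

We use the fields of the Zee model~\cite{Zee}, namely a charged singlet $S^+$ and a second doublet $\Phi$. The regime of large singlet couplings and tiny leptonic couplings of $\Phi$ was studied for the LHC in Ref.~\cite{BBGI}. The new Yukawa terms and the scalar potential are
\begin{eqnarray}
-{\cal L}_Y&=&\tfrac12\lambda_{\alpha\beta}\,L_\alpha^T{\cal C}\,i\sigma^2L_\beta\,S^+
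+y\,\bar Q_q\,i\sigma^2\Phi^*\,U_R+Y_{\alpha\beta}\,\bar l_{R\alpha}\Phi^\dagger L_\beta+{\rm H.c.},\label{LY}\\
V&=&\lambda_H\Big(H^\dagger H-\frac{v^2}2\Big)^2+M_0^2\,\Phi^\dagger\Phi
+M_S^2\Big|S^++\frac{\mu}{M_S^2}\Phi^Ti\sigma^2H\Big|^2+V_4 .\label{V}
\end{eqnarray}
Here $\lambda_{\tau\mu}=\lambda$, $\lambda_{\tau e}=\eta\lambda$ and $\lambda_{e\mu}=0$, and $V_4$ is a non-negative quartic in $\Phi$ and $S^+$. Every term of $V$ is non-negative, so $\Phi=S^+=0$ with $H^0=v/\sqrt2$ is a global minimum. The symmetry $U(1)_X$ extends to the model with $X(\Phi)=X(S^+)=-2$. It is broken only by $y_U$ and $Y$, while $L'$ is broken only by $Y$.

The neutral field $\Phi^0$ is a complex scalar of mass $M_0$. The charged fields mix as $\Phi^+=\cos\theta\,h_1^++\sin\theta\,h_2^+$ and $S^+=-\sin\theta\,h_1^++\cos\theta\,h_2^+$, where the masses $M_{1,2}$ satisfy
\begin{equation}
(M_2^2-M_1^2)\sin\theta\cos\theta=\frac{\mu v}{\sqrt2},\qquad M_1^2M_2^2=M_0^2M_S^2 .
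\end{equation}
Tree-level exchange of $h_{1,2}^+$ gives Eqs.~(\ref{Leff}) and (\ref{flavor}) with
\begin{equation}\label{match}
G=y\lambda\sin\theta\cos\theta\Big(\frac1{M_1^2}-\frac1{M_2^2}\Big).
\end{equation}
This expression involves no expansion in $v/M_1$, so the doublet may be light. For all four rows of Table~\ref{T1} we take
\begin{equation}\label{bench}
M_1=110~{\rm GeV},\qquad M_2=1~{\rm TeV},\qquad\sin\theta=0.03,\qquad y(M_1)=0.024 .
\end{equation}
Then $\mu=170$~GeV, $M_0\simeq M_1$, and $G=5.88\times10^{-8}\,\lambda~{\rm GeV}^{-2}$, which reproduces the table.

Neutrino masses come from the loop containing a charged lepton and the two charged scalars. The result is~\cite{Zee,BBGI}
\begin{equation}\label{mnu}
(m_\nu)_{\alpha\beta}=\kappa\sum_\gamma\lambda_{\alpha\gamma}m_\gamma Y_{\gamma\beta}+(\alpha\leftrightarrow\beta),
\qquad
\kappa=\frac{\sin\theta\cos\theta}{16\pi^2}\ln\frac{M_2^2}{M_1^2}=8.4\times10^{-4},
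\end{equation}
up to an overall sign. The masses are proportional to $Y$, while $G$ does not depend on $Y$. The size of the $\nu$-$\bar\nu$ oscillations is therefore not tied to the neutrino mass scale.

To fit the data we set $Y_{e\beta}=Y_{\tau\tau}=0$ and define $A_\beta=-\kappa\lambda m_\tau Y_{\tau\beta}$ and $B_\beta=\kappa\lambda m_\mu Y_{\mu\beta}$. Equation~(\ref{mnu}) becomes
\begin{equation}
m_\nu=\begin{pmatrix}
2\eta A_e&A_e+\eta A_\mu&B_e\\
A_e+\eta A_\mu&2A_\mu&B_\mu\\
B_e&B_\mu&2B_\tau
\end{pmatrix}.
\end{equation}
The five entries other than $(m_\nu)_{ee}$ can be chosen freely. We thus obtain exactly the symmetric matrices with $z^Tm_\nu z=0$ for $z=(1,-\eta,0)^T$, in line with the general constraint of Ref.~\cite{Felkl}. In terms of masses and mixings the condition is
\begin{equation}\label{tri}
\sum_im_i\,(U_{ei}-\eta U_{\mu i})^2=0 .
\end{equation}
The two Majorana phases can be chosen to solve it whenever the moduli of the three terms form a triangle.

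We use the normal-ordering values $s_{12}^2=0.308$, $s_{13}^2=0.0222$, $\Delta m_{21}^2=7.49\times10^{-5}~{\rm eV}^2$ and $\Delta m_{31}^2=2.51\times10^{-3}~{\rm eV}^2$~\cite{NuFIT}. For $m_1=4$~meV and $\eta=0$, the moduli are $2.71$, $2.87$ and $1.12$~meV. For $|\eta|\le0.02$ they change by at most 5\%, 8\% and 29\%, so the triangle inequalities continue to hold. A solution therefore exists for every row of Table~\ref{T1}, for any $\theta_{23}$ and any Dirac phase $\delta$.

The required couplings satisfy $|Y_{\alpha\beta}|\lesssim1.4\times10^{-6}\,(0.24/\lambda)$, and their smallness is technically natural. The quark loop that mixes $\Phi$ with $H$ generates $Y_{\tau\tau}\sim3y\,y_U|V_{Uq}|\,y_\tau\ln(\Lambda_{\rm UV}^2/M_0^2)/(16\pi^2)$. This shifts $(m_\nu)_{\mu\tau}$ by at most $3\times10^{-4}$~eV per unit of the logarithm, so no cancellation is needed.

We turn to the experimental constraints, beginning with lepton flavor violation. For $U=u$, exchange of $\Phi^0$ gives the operator $c_S(\bar eP_R\mu)(\bar uu)$ at 2~GeV, with $|c_S|=\zeta y|V_{uq}Y_{\mu e}|/(2M_0^2)$. The $\mu$-$e$ conversion rate in gold is~\cite{KKO}
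\begin{equation}
\Gamma=4|c_S|^2m_\mu^5\,(0.0614\,g_p+0.0918\,g_n)^2,
\end{equation}
where $g_p\simeq9.0$ and $g_n\simeq8.1$ are the nucleon matrix elements of $\bar uu$~\cite{Hof}. We divide by the capture rate, $8.6\times10^{-18}$~GeV, and use $(m_\nu)_{e\tau}=\kappa\lambda m_\mu Y_{\mu e}$ to find
\begin{equation}\label{mue}
R^{\rm Au}_{\mu e}\simeq7\times10^{-14}\,|V_{uq}|^2\Big(\frac{0.24}{\lambda}\Big)^2
\Big|\frac{(m_\nu)_{e\tau}}{1~{\rm meV}}\Big|^2 .
\end{equation}
The experimental limit is $7\times10^{-13}$~\cite{SINDRUM}. For $m_1=4$~meV we have $|(m_\nu)_{e\tau}|\le(\sum_im_i^2|U_{ei}|^2)^{1/2}=9.7$~meV. Hence $R^{\rm Au}_{\mu e}<5\times10^{-13}$ in the $K$ row and $R^{\rm Au}_{\mu e}<3\times10^{-14}$ in the $B$ row. In the $B_c$ row only a CKM-suppressed coupling to $\bar cc$ contributes, and the rate is negligible.

The $\pi$ row needs $|(m_\nu)_{e\tau}|<3.2$~meV, which can also be arranged for any $\delta$. Here $\eta=0$, so $x_i=m_iU_{ei}^2$ obey $x_1+x_2+x_3=0$. Eliminating $x_1$ from $(m_\nu)^*_{e\tau}=\sum_ix_iU_{\tau i}/U_{ei}$ gives
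\begin{equation}
(m_\nu)_{e\tau}^*=-\frac{s_{23}}{c_{13}}\Big(\frac{x_2}{s_{12}c_{12}}+\frac{s_{12}}{c_{12}}x_3\Big)
+\frac{c_{23}e^{i\delta}}{s_{13}c_{13}}\,x_3 .
\end{equation}
As $m_1$ runs from $2.3$ to $6.5$~meV, $x_2$ turns from antiparallel to parallel with $x_3$. Together with the mirror-image triangles, $\arg(x_2/x_3)$ covers the whole circle. The $x_2$ term dominates the bracket, so at some point the two contributions above have opposite phases. The modulus of the first lies between $5.1s_{23}$ and $7.9s_{23}$~meV, and that of the second is $7.6c_{23}$~meV. For $0.44\le s_{23}^2\le0.58$, this point has $|(m_\nu)_{e\tau}|<2.4$~meV.

The purely leptonic effects of the singlet~\cite{CKMP} depend on $\bar M^{-2}=\cos^2\theta/M_2^2+\sin^2\theta/M_1^2=1.07~{\rm TeV}^{-2}$. For the entries of Table~\ref{T1},
\begin{equation}
{\cal B}(\mu\to e\gamma)=\frac{\alpha\,\eta^2\lambda^4}{768\pi G_F^2\bar M^4}\le3.4\times10^{-14},
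\qquad
\Big(\frac{g_\mu}{g_e}\Big)_{\tau}-1\simeq\frac{\lambda^2v^2}{4\bar M^2}\le9.4\times10^{-4}.
\end{equation}
The first is below the limit $1.5\times10^{-13}$~\cite{MEG}. The second agrees with the value $g_\mu/g_e=1.0002(11)$ from leptonic $\tau$ decays~\cite{HFLAV}.

Each leptonic width of the meson $M$ is multiplied by $1+r_l$. Relative to the SM, the ratio of the electron and muon modes is $0.9996$ in the $\pi$ row and $1.005$ in the $K$ row. The measured values are $0.998(2)$ and $1.004(4)$~\cite{PDG,CR}. In the $K$ row the value of $|V_{us}/V_{ud}|$ extracted from leptonic decays moves by $0.2\%$, about one standard deviation. The $B$ row gives ${\cal B}(B\to\mu\nu)=5.8\times10^{-7}$, to be compared with $(5.3\pm2.0\pm0.9)\times10^{-7}$~\cite{Belle}, and ${\cal B}(B\to e\nu)<10^{-10}$. The leptonic decays of $B_c$ have not been measured. In semileptonic decays there is neither interference nor a helicity enhancement, and the relative change is ${\cal O}(10^{-4})$ or less.

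Only one down-type quark appears in Eq.~(\ref{LY}), so the scalars mediate no transition between down-type flavors at tree level. Tree-level $D^0$-$\bar D^0$ mixing is absent because the two real components of $\Phi^0$ are degenerate. The box diagram gives $(\bar u_L\gamma^\mu c_L)^2$ a coefficient of modulus $y^4|V_{uq}V_{cq}|^2/(128\pi^2M_0^2)\lesssim10^{-15}~{\rm GeV}^{-2}$, two orders of magnitude below the bound of Ref.~\cite{INP}.

We check the collider limits by leading-order rescaling of published results. The light scalars decay mainly into two jets, since
\begin{equation}
{\cal B}(h_1\to\mu\nu)\le\frac{\lambda^2\tan^2\theta}{3y^2}\lesssim0.03 .
\end{equation}
The cross section for a narrow resonance of spin $j$ and mass $M$ is proportional to $(2j+1)\Gamma_{q\bar q'}/M$ times the parton luminosity ${\cal F}(\tau)$ at $\tau=M^2/s$. The first factor is $3y^2\cos^2\theta/(16\pi)$ for $h_1$ and $3g^2|V_{ud}|^2/(16\pi)$ for the $W$. The product $\tau{\cal F}(\tau)$ decreases with $\tau$, and no flavor pair has a larger luminosity than $u\bar d+d\bar u$. With $\sigma_W\simeq190$~nb at 13~TeV~\cite{ATLASW}, it follows that
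\begin{equation}
\sigma(pp\to h_1^\pm\to\mu\nu)\lesssim\sigma_W\,\frac{m_W^2}{M_1^2}\,
\frac{\lambda^2\sin^2\theta}{3g^2|V_{ud}|^2}\le4.4~{\rm pb}.
\end{equation}
Even before any cut, this is below the ATLAS limit of 15~pb on the visible cross section with transverse mass above 110~GeV~\cite{ATLAS}. The resonance limits of that search begin at 150~GeV. The heavy state couples to quarks with strength $y\sin\theta=7\times10^{-4}$ and is hardly produced.

The strongest dijet limit at this mass comes from resonances recoiling against a hard jet~\cite{CMS}. For a vector with universal quark coupling $g_q$, it does not reach below $g_q\simeq0.03$. A single chiral scalar channel has weight $y^2$ where the vector has $4g_q^2$. Summing over the doublet gives at most $3y^2$, if the light antiquark densities are taken equal. In $q\bar q$ annihilation with an emitted gluon, the kinematic factors of the scalar and the vector are $K$ and $K-2$, where $K=(\hat s^2+M_1^4)/(\hat t\hat u)\ge4$. Their ratio is at most 2, and in the crossed $qg$ channel it is below 1. The doublet is thus equivalent to a vector with $g_q\lesssim\sqrt{3/2}\,y=0.029$, even if the less favorable ratio is used for all channels.

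The scalars are too heavy to be pair produced at LEP. The nearly degenerate doublet gives a negligible oblique correction. The leading correction to the Higgs diphoton amplitude vanishes because $M_1^2M_2^2$ does not depend on $v$. For $q=b$, the decay $t\to U\Phi^0$ has a branching ratio of only $3\times10^{-4}$.

Finally, the converted part of the beam has $\tau$ flavor at short distances. The NOMAD limit $P(\nu_\mu\to\nu_\tau)<1.63\times10^{-4}$~\cite{NOMAD} applies to $\tau^-$ events, which here come from negative mesons. These supplied about 7\% of the flux, and $K^-$ alone about 0.9\%~\cite{NOMADflux}. The effective probability is about $3\times10^{-5}$ in the $\pi$ row. Allowing a factor of three for the harder kaon spectrum, we estimate $1.2\times10^{-4}$ in the $K$ row. The $\tau^+$ yield in the $K$ row is larger and corresponds to a probability of roughly $10^{-3}$. NOMAD used $\tau^+$ candidates as a control sample, and we know of no limit derived from them. A reanalysis of that sample could test the $K$ row or lower its allowed value.

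All the limits applied above remain satisfied when $\lambda$ is raised by 3\% in the $\pi$ row and by 6\% in the $K$ row. The model therefore attains both bounds in Eq.~(\ref{ceilnum}).

\section{Conclusions}\label{s5}

Small neutrino masses and the absence of $0\nu\beta\beta$ decay do not force $\nu$-$\bar\nu$ oscillations to be rare. The operator ${\cal O}_A$ competes with a SM amplitude that is suppressed by both helicity and quark mixing, while symmetries control its other LNV effects. In a renormalizable model with realistic neutrino masses, we found total conversion probabilities from $0.31$ to $0.95$ for neutrinos from $B$ and $B_c$ decays. These are to be compared with ${\cal O}(10^{-6})$ in Ref.~\cite{GH} and ${\cal O}(10^{-3})$ in Refs.~\cite{BP,AF}. The $\nu_e\to\bar\nu_e$ channel shares in the enhancement, and the $CP$ asymmetries are fixed by the Dirac phase.

The fluxes from these heavy-meson decays are far too small for any planned oscillation experiment, and $K\to e\nu$ is also a rare mode. The mechanism does not enhance the conversion of reactor antineutrinos. The cases of practical interest are $\pi\to\mu\nu$ and $K\to\mu\nu$, for which the model reaches $4.6\times10^{-4}$ and $5\times10^{-3}$. Given the measured muon polarizations, no theory can put more antineutrinos into these beams unless it reverses their helicity in flight.

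The scenario predicts $1-|P_\mu|=2w_\mu$, so a better measurement of the muon polarization in $K\to\mu\nu$ would test it directly. The same number $w_\mu$ fixes the rate of wrong-sign $\tau$ leptons at a near detector and of wrong-sign muons at a far detector.

\end{document}
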